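\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Non-liftable del Pezzo surfaces are inseparable covers of liftable surfaces]{Non-liftable del Pezzo surfaces are inseparable covers of degree $p$ of liftable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Hom{\operatorname{Hom}}
\def\Der{\operatorname{Der}}
\def\Supp{\operatorname{Supp}}
\def\Frac{\operatorname{Frac}}
\def\dv{\operatorname{div}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
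\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\tolerance = 9999

\begin{abstract}
We prove that a del Pezzo surface in characteristic $p>0$, with arbitrary normal singularities and arbitrary Picard rank, either lifts to the Witt vectors together with its log resolutions, or is a purely inseparable cover of degree $p$ of a surface which does.
It follows that Kawamata--Viehweg vanishing holds on del Pezzo surfaces up to a single Frobenius in every characteristic.
In characteristic two, we describe all del Pezzo surfaces with $H^2(X,T_X)\neq 0$ as double covers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By a \textit{del Pezzo surface} we mean a normal projective surface $X$ such that $-K_X$ is an ample $\Q$-Cartier divisor. It is a \textit{log del Pezzo surface} if it is also klt.
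We call a normal projective surface $X$ \textit{unobstructed} if $H^2(X,T_X)=0$, and \textit{log liftable} if its log resolutions lift to the ring $W(k)$ of Witt vectors together with their exceptional curves.
An unobstructed del Pezzo surface is log liftable, and so it can be studied with the tools of characteristic zero.

Log del Pezzo surfaces are unobstructed in characteristic zero \cite[Proposition 3.1]{HP}.
After the work of Cascini--Tanaka--Witaszek \cite{CTW} in large characteristic, Lacini \cite{Lac} classified those of Picard rank one in characteristic $p>3$. As a consequence, when $p>5$, log del Pezzo surfaces are log liftable, are unobstructed, and satisfy Kawamata--Viehweg vanishing \cite{Lac, ABL, Kaw}.

All three properties fail when $p=2$ \cite{KeM, CT}, $p=3$ \cite{Ber}, and $p=5$ \cite{ABL}.
The failures have been studied class by class.
Kawakami--Nagaoka determined the Du Val del Pezzo surfaces which are not log liftable \cite{KN1}, and classified Du Val del Pezzo surfaces of Picard rank one in characteristic two and three \cite{KN2}.
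Nagaoka \cite{Nag} treated Picard rank one in characteristic five, and Palka--Pe{\l}ka \cite{PP} classified del Pezzo surfaces of Picard rank one and small height in every characteristic.
Frobenius split surfaces are known to be log liftable \cite{BBKW}.

The purpose of this paper is to show that the failures all have the same origin.
An obstructed surface has a canonical purely inseparable quotient of degree $p$, and this quotient is always unobstructed.
No assumption on the characteristic, the singularities, or the Picard rank is needed.
The result holds for a \textit{pair} $(X,B)$ of a normal projective surface and a reduced, possibly zero, divisor under the following condition:
\begin{equation}\tag{$*$}\label{neg}
(2K_X+B)\cdot H<0\quad\text{for some ample Cartier divisor }H.
\end{equation}
Condition (\ref{neg}) is satisfied by every del Pezzo surface with $B=0$, and by $(X,\Supp\Delta)$ for every log del Pezzo pair $(X,\Delta)$ with standard coefficients.
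The notions above are extended to pairs in Definition \ref{def:unob}.

\begin{thm}\label{structure}
Let $(X,B)$ be a pair over an algebraically closed field of characteristic $p>0$ which satisfies \textup{(\ref{neg})}.
Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $(X,B)$ is unobstructed, then it is log liftable.
\item[\textup{(2)}] If $(X,B)$ is obstructed, then there is a finite purely inseparable morphism $\pi\colon X\to Z$ of degree $p$ onto a normal projective surface such that $(Z,B_Z)$ satisfies \textup{(\ref{neg})}, is unobstructed, and is log liftable. Here $B_Z$ is the reduced image of $B$.
\item[\textup{(3)}] The morphism $\pi$ in \textup{(2)} is the quotient by a foliation $\sF\cong\sO_X(D)$ which is canonically attached to $(X,B)$, and
\begin{align*}
H^2(X,T_X(-\log B))^{*}&\cong H^0(X,\sO_X(2K_X+B+D)),\\
\pi^*(K_Z+B_Z)&\sim K_X+B-(p-1)D.
\end{align*}
\end{enumerate}
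\end{thm}

Assertion (1) is standard deformation theory, and the main point is (2).
For del Pezzo surfaces, the theorem takes the following form.

\begin{cor}\label{delPezzo}
Every del Pezzo surface $X$ in positive characteristic is universally homeomorphic to an unobstructed and log liftable surface.
More precisely, suppose that $X$ is obstructed. Then $X$ has a unique purely inseparable quotient $Z$ of degree $p$ such that $Z$ is normal and $-K_Z$ is big, and this $Z$ is unobstructed and log liftable.
If moreover $X$ is a log del Pezzo surface of Picard rank one, then $Z$ is a $\Q$-factorial del Pezzo surface of Picard rank one and
\[
K_Z^2\geq \frac{(2p-1)^2}{p}K_X^2.
\]
\end{cor}

Our second theorem is a substitute for Kawamata--Viehweg vanishing which is valid in characteristic two, three, and five.
For an ample Weil divisor $A$ on a normal projective surface, Serre vanishing shows that some power of Frobenius annihilates $H^1(X,\sO_X(-A))$. Under (\ref{neg}), the first power is enough.

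\begin{thm}\label{vanishing}
Let $(X,B)$ be a pair which satisfies \textup{(\ref{neg})}, and $A$ a nef and big $\Q$-Cartier $\Q$-divisor whose fractional part is supported in $B$.
Then the Frobenius map
\[
H^1(X,\sO_X(-\lceil A\rceil))\to H^1(X,\sO_X(-\lceil pA\rceil))
\]
is zero.
If $(X,B)$ is unobstructed, then $H^1(X,\sO_X(-\lceil A\rceil))=0$.
Otherwise, with $D$ as in Theorem \ref{structure}, we have
\[
h^1(X,\sO_X(-\lceil A\rceil))\leq h^0(X,\sO_X(K_X+B+D-\lceil pA\rceil)).
\]
\end{thm}

The non-Cohen--Macaulay klt threefold singularities of \cite{CT, Ber, ABL} are cones over log del Pezzo surfaces of Picard rank one. We show in Corollary \ref{cones} that every such cone has a normal Cohen--Macaulay purely inseparable cover of degree $p$.

In characteristic two, Theorem \ref{structure} has an explicit converse.
We say that a finite purely inseparable morphism $\pi\colon X\to Z$ of degree two between normal projective surfaces is an \textit{$\alpha_L$-cover} if $L$ is a Weil divisor on $Z$ with $(\pi_*\sO_X/\sO_Z)^{**}\cong\sO_Z(-L)$.
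Over the smooth locus of $Z$, this is an $\alpha_L$-torsor in the sense of Ekedahl \cite{Eke88}.

\begin{thm}\label{char two}
Suppose that $p=2$.
A normal projective surface $X$ is an obstructed del Pezzo surface if and only if it is an $\alpha_L$-cover of a surface $Z$ such that
\[
-(K_Z+L)\text{ is $\Q$-Cartier and ample}\quad\text{and}\quad |2K_Z+3L|\neq\emptyset.
\]
In this case, the following hold.
\begin{enumerate}
\item[\textup{(1)}] The surface $Z$ and the class of $L$ are determined by $X$, and $Z$ is unobstructed and log liftable.
\item[\textup{(2)}] $h^2(X,T_X)=h^0(Z,\sO_Z(2K_Z+3L))$.
\item[\textup{(3)}] Suppose that $X$ is $\Q$-factorial of Picard rank one. Then $\sO_Z\to\pi_*\sO_X$ splits locally outside at most one point of $Z$. If it splits locally everywhere, for example if $Z$ has $F$-pure singularities, then $X$ is the double cover $w^2=f$ for some $f\in H^0(Z,\sO_Z(2L))$.
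\end{enumerate}
\end{thm}

This explains why the surfaces $X(7A_1)$, $X(8A_1)$, and $X(4A_1+D_4)$ of \cite{KN2} all have equations of the form $w^2=f$ (see Example \ref{eg:two}).

\begin{rem}
These results are structure theorems, and they do not give a list of singularity types.
We do not claim that $Z$ is klt when $X$ is klt. We also do not claim that every obstructed surface fails to be log liftable.
\end{rem}

\begin{rem}
Dividing by a destabilizing foliation is a classical technique, due to Ekedahl \cite{Eke87} and Miyaoka \cite{Miy}.
Inseparable morphisms attached to pathological weak del Pezzo surfaces appear in \cite{KN1, BLRT}, and Jovinelly--Lehmann--Riedl \cite{JLR} use purely inseparable covers to remove pluridifferential forms from globally $F$-regular varieties.
The new point here is Proposition \ref{one step}: one quotient removes the whole obstruction space, whatever singularities it creates.
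\end{rem}

Section \ref{sec:pre} contains the facts on liftings and foliations that we need.
In Section \ref{sec:structure}, we construct the foliation $\sF$ and prove Theorem \ref{structure} and Corollary \ref{delPezzo}.
In Section \ref{sec:vanishing}, we prove Theorem \ref{vanishing} by factoring Frobenius through $Z$, and we apply the same idea to cones.
Section \ref{sec:two} is devoted to Theorem \ref{char two} and to examples.

\begin{notation}
The base field $k$ is algebraically closed of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism.
An open subset of a surface is \textit{big} if its complement is finite.
For a pair $(X,B)$, we do not assume that $K_X+B$ is $\Q$-Cartier. We use the following notation:
\begin{itemize}
\item $\Omega^{[1]}_X(\log B)$: the push-forward of the sheaf of logarithmic one-forms from the big open subset on which $X$ and $B$ are smooth.
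\item $T_X(-\log B)$: the dual of $\Omega^{[1]}_X(\log B)$.
\item $E_g$: the reduced exceptional divisor of a birational morphism $g$.
\end{itemize}
We often use the following fact. If there is a non-zero homomorphism $\sO_X(D_1)\to\sO_X(D_2)$ over a big open subset, then $D_1\cdot H\leq D_2\cdot H$ for every ample Cartier divisor $H$.
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Obstructions and liftings}
In this subsection, we collect the properties of unobstructed pairs.

\begin{defn}\label{def:unob}
A pair $(X,B)$ is \textit{unobstructed} if $H^2(X,T_X(-\log B))=0$, and \textit{obstructed} otherwise.
It is \textit{log liftable} if, for every log resolution $g\colon Y\to X$ of $(X,B)$, the pair $(Y,g^{-1}_*B+E_g)$ lifts to a smooth projective $W(k)$-scheme with a relative simple normal crossing divisor.
\end{defn}

\begin{lem}\label{duality}
For every pair $(X,B)$, we have
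\[
H^2(X,T_X(-\log B))^{*}\cong\Hom(\sO_X(-2K_X-B),T_X(-\log B)).
\]
\end{lem}
\begin{proof}
By Serre duality, the left-hand side is $\Hom(T_X(-\log B),\sO_X(K_X))$.
The sheaves involved are reflexive, so both $\Hom$ groups can be computed on the locus where $X$ and $B$ are smooth.
There $T_X(-\log B)$ is locally free of rank two with determinant $\sO_X(-K_X-B)$. Hence its dual is $T_X(-\log B)\otimes\sO_X(K_X+B)$, and the assertion follows.
\end{proof}

We use the following known results. The second is Kawakami's form, for surfaces, of Hara's vanishing theorem \cite[Corollary 3.8]{Har}. It holds for every $p>0$.

\begin{thm}[{\cite[Theorems 2.10 and 2.11]{Kaw}}]\label{known}
Let $Y$ be a smooth projective surface and $E$ a simple normal crossing divisor on $Y$.
\begin{enumerate}
\item[\textup{(1)}] If $H^2(Y,T_Y(-\log E))=H^2(Y,\sO_Y)=0$, then $(Y,E)$ lifts to $W(k)$.
\item[\textup{(2)}] If $(Y,E)$ lifts to $W_2(k)$, then $H^1(Y,\sO_Y(-\lceil P\rceil))=0$ for every nef and big $\Q$-divisor $P$ whose fractional part is supported in $E$.
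\end{enumerate}
\end{thm}

\begin{lem}\label{lift}
Let $(X,B)$ be an unobstructed pair which satisfies \textup{(\ref{neg})}.
Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] $(X,B)$ is log liftable.
\item[\textup{(2)}] $H^1(X,\sO_X(-\lceil A\rceil))=0$ for every nef and big $\Q$-Cartier $\Q$-divisor $A$ whose fractional part is supported in $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g\colon Y\to X$ be a log resolution, and set $E=g_*^{-1}B+E_g$.

(1): The morphism $g$ is an isomorphism over a big open subset of $X$. Restriction to this subset gives injections
\begin{align*}
\Hom(\sO_Y(-2K_Y-E),T_Y(-\log E))&\hookrightarrow\Hom(\sO_X(-2K_X-B),T_X(-\log B)),\\
H^0(Y,\sO_Y(K_Y))&\hookrightarrow H^0(X,\sO_X(K_X)).
\end{align*}
The first target is zero by Lemma \ref{duality}. The second is zero because (\ref{neg}) implies $K_X\cdot H<0$.
Thus $H^2(Y,T_Y(-\log E))=H^2(Y,\sO_Y)=0$, and Theorem \ref{known} (1) applies.

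(2): We have $g_*\sO_Y(-\lceil g^*A\rceil)=\sO_X(-\lceil A\rceil)$. By the Leray spectral sequence, $H^1(X,\sO_X(-\lceil A\rceil))$ embeds into $H^1(Y,\sO_Y(-\lceil g^*A\rceil))$.
The divisor $g^*A$ is nef and big, and its fractional part is supported in $E$. Hence the latter group vanishes by (1) and Theorem \ref{known} (2).
\end{proof}

\subsection{Quotients by foliations}\label{subsec:fol}
In this subsection, we compare the logarithmic tangent sheaf of a pair with that of its quotient by a foliation.

\begin{defn}
Let $(X,B)$ be a pair with function field $K$.
A \textit{foliation} on $(X,B)$ is a saturated subsheaf $\sF\subset T_X(-\log B)$ of rank one.
It is \textit{$p$-closed} if its generic fiber, which is a line in $\Der_k(K,K)$, is stable under $\delta\mapsto\delta^p$.
\end{defn}

A foliation is reflexive, so it is isomorphic to $\sO_X(D)$ for some Weil divisor $D$.
By Jacobson's correspondence (see \cite{Eke87}), taking the common kernel $K'$ of the derivations in $\sF$ gives a bijection between $p$-closed foliations and fields $K^p\subset K'\subset K$ with $[K:K']=p$.
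The topological space of $X$, with the sheaf of rings $\sO_X\cap K'$, is a normal projective surface $Z=X/\sF$.
The natural morphism $\pi\colon X\to Z$ is finite and purely inseparable of degree $p$.
We write $B_Z$ for the reduced image of $B$. Note that $\pi^*B_Z\geq B$.

\begin{rem}\label{norm}
On Weil divisors, both $\pi^*\pi_*$ and $\pi_*\pi^*$ are multiplication by $p$, and $\pi_*\dv_X(u)=\dv_Z(u^p)$ for $u\in K^{\times}$.
Hence $\pi_*$ sends Cartier divisors to Cartier divisors, and it preserves ampleness, nefness, and bigness.
If $X$ is $\Q$-factorial of Picard rank one, then so is $Z$.
\end{rem}

When $B=0$, the next lemma is contained in \cite[Corollary 3.4]{Eke87}.

\begin{lem}\label{sequence}
Let $\sF\cong\sO_X(D)$ be a $p$-closed foliation on $(X,B)$, and set $N=-K_X-B-D$.
Then there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\sO_X(N)\to\pi^*T_Z(-\log B_Z)\to\sO_X(pD)\to0
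\end{equation}
over a big open subset of $X$. In particular,
\begin{equation}\label{eq:can}
\pi^*(K_Z+B_Z)\sim K_X+B-(p-1)D.
\end{equation}
\end{lem}
\begin{proof}
Restriction of derivations gives $K$-linear maps
\[
\Der_k(K,K)\xrightarrow{\ r_1\ }\Der_k(K',K)\xrightarrow{\ r_2\ }\Der_k(K^p,K).
\]
These three spaces are the generic fibers of $T_X$, $\pi^*T_Z$, and $F^*T_X$. In the last one, $F^*\delta$ is the derivation $u^p\mapsto\delta(u)^p$.
Over a big open subset, we have $T_X(-\log B)/\sF\cong\sO_X(N)$ and $F^*\sF\cong\sO_X(pD)$.
It therefore suffices to show that $r_1$ and $r_2$ induce an exact sequence
\begin{equation}\label{eq:four}
0\to\sF\to T_X(-\log B)\to\pi^*T_Z(-\log B_Z)\to F^*\sF\to0
\end{equation}
at the generic point of each curve $C\subset X$.

Let $R=\sO_{X,C}$ and $R'=R\cap K'$, with residue fields $\kappa$ and $\kappa'$.
Since $R$ is free of rank $p$ over $R'$, there are two cases. In each of them we choose elements $x\in R$ and $y\in R'$.
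\begin{enumerate}
\item[(a)] The ramification index is $p$ and $\kappa'=\kappa$. Let $x$ be a uniformizer of $R$, and let $y$ lift a separating variable of $\kappa'$. Then $x^p$ is a uniformizer of $R'$.
\item[(b)] The ramification index is one and $[\kappa:\kappa']=p$, so that $\kappa'=\kappa^p$. Let $y$ be a uniformizer of $R'$, and let $x$ lift a separating variable of $\kappa$. Then $y$ is a uniformizer of $R$, and $x^p$ lifts a separating variable of $\kappa'$.
\end{enumerate}
Set $\xi=x^p$. In both cases, $dx,dy$ is a basis of $\Omega_{R/k}$ and $d\xi,dy$ is a basis of $\Omega_{R'/k}$.
Let $\partial_x,\partial_y$ and $\partial'_\xi,\partial'_y$ be the dual bases.
Evaluating on $\xi,y$ and on $x^p,y^p$, we find
\[
r_1(\partial_x)=0,\quad r_1(\partial_y)=\partial'_y,\quad r_2(\partial'_y)=0,\quad r_2(\partial'_\xi)=F^*\partial_x.
\]
Set $(a,b)=(1,1)$ if $C\not\subset B$. If $C\subset B$, set $(a,b)=(x,1)$ in case (a) and $(a,b)=(1,y)$ in case (b).
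Then the stalks of the four sheaves in (\ref{eq:four}) are
\[
Ra\partial_x,\qquad Ra\partial_x\oplus Rb\partial_y,\qquad Ra^p\partial'_\xi\oplus Rb\partial'_y,\qquad Ra^pF^*\partial_x.
\]
Hence (\ref{eq:four}) is exact. Taking determinants in (\ref{eq:seq}) gives (\ref{eq:can}).
\end{proof}

\section{Structure of obstructed surfaces}\label{sec:structure}
In this section, we prove Theorem \ref{structure}.
In the first two subsections, $(X,B)$ is an obstructed pair and $H$ is an ample Cartier divisor with $(2K_X+B)\cdot H<0$.
For a Weil divisor $G$ on $X$, we write $\deg G=G\cdot H$.

\subsection{The obstruction foliation}
We first show that the whole obstruction space comes from one foliation.

\begin{prop}\label{foliation}
There is a unique foliation $\sF\cong\sO_X(D)$ on $(X,B)$ which contains the image of every homomorphism $\sO_X(-2K_X-B)\to T_X(-\log B)$.
With $N=-K_X-B-D$, the following hold.
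\begin{enumerate}
\item[\textup{(1)}] $\deg D\geq-\deg(2K_X+B)>0$ and $\deg N\leq\deg K_X<0$.
\item[\textup{(2)}] $H^2(X,T_X(-\log B))^{*}\cong H^0(X,\sO_X(2K_X+B+D))$.
\item[\textup{(3)}] $\sF$ is $p$-closed.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{duality}, there is a non-zero homomorphism $\sO_X(-2K_X-B)\to T_X(-\log B)$. Let $\sF\cong\sO_X(D)$ be the saturation of its image.
Then $\deg D\geq-\deg(2K_X+B)>0$, and hence
\[
\deg N=-\deg(K_X+B)-\deg D\leq\deg K_X\leq\tfrac12\deg(2K_X+B)<0.
\]
This is (1).

Let $U$ be a big open subset on which $X$ and $B$ are smooth and $\sF$ is a subbundle. The quotient $T_X(-\log B)/\sF$ is isomorphic to $\sO_X(N)$ over $U$.
By (1), there is no non-zero homomorphism $\sO_X(-2K_X-B)\to\sO_X(N)$ over $U$.
Thus every homomorphism $\sO_X(-2K_X-B)\to T_X(-\log B)$ factors through $\sF$.
A saturated subsheaf is determined by its generic fiber, so $\sF$ is unique. Assertion (2) now follows from Lemma \ref{duality}.

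Finally, let $\delta$ be a local generator of $\sF$ on $U$. The derivation $\delta^p$ preserves the ideal of $B$, so it is a section of $T_X(-\log B)$.
By Hochschild's formula, $(u\delta)^p\equiv u^p\delta^p$ modulo $\sF$ for every local function $u$.
Hence $\delta^{\otimes p}\mapsto\delta^p$ defines a homomorphism
\[
\sO_X(pD)\cong\sF^{\otimes p}\to T_X(-\log B)/\sF\cong\sO_X(N)
\]
over $U$. It is zero by (1), which proves (3).
\end{proof}

\begin{defn}
We call $\sF$ the \textit{obstruction foliation} of $(X,B)$. It does not depend on $H$.
\end{defn}

\subsection{The quotient is unobstructed}
By (\ref{eq:seq}), a subsheaf of rank one of $\pi^*T_Z(-\log B_Z)$ has degree at most $p\deg D$.
On the other hand, (\ref{eq:can}) makes $K_Z$ so negative that an obstruction on $Z$ would give a subsheaf of larger degree.

\begin{prop}\label{one step}
Let $\pi\colon X\to Z$ be the quotient by the obstruction foliation.
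Then $(Z,B_Z)$ satisfies \textup{(\ref{neg})} and is unobstructed.
\end{prop}
\begin{proof}
Set $G=\pi^*(-2K_Z-B_Z)$. By (\ref{eq:can}), we have
\begin{align*}
G&=-2\pi^*(K_Z+B_Z)+\pi^*B_Z\\
&\sim-(2K_X+B)+2(p-1)D+(\pi^*B_Z-B).
\end{align*}
The first term has positive degree and the last term is effective. Since $2(p-1)\geq p$, Proposition \ref{foliation} (1) gives
\begin{equation}\label{eq:key}
\deg G>2(p-1)\deg D\geq p\deg D>0>\deg N.
\end{equation}
The divisor $\pi_*H$ is ample and Cartier by Remark \ref{norm}, and $(2K_Z+B_Z)\cdot\pi_*H=-\deg G<0$. Thus $(Z,B_Z)$ satisfies (\ref{neg}).

Let $\varphi\colon\sO_Z(-2K_Z-B_Z)\to T_Z(-\log B_Z)$ be a homomorphism.
Over a big open subset of $X$, it pulls back to
\[
\pi^*\varphi\colon\sO_X(G)\to\pi^*T_Z(-\log B_Z).
\]
By (\ref{eq:key}), the composition of $\pi^*\varphi$ with the map to $\sO_X(pD)$ in (\ref{eq:seq}) is zero.
Hence $\pi^*\varphi$ factors through $\sO_X(N)$, and it is zero by (\ref{eq:key}) again.
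Therefore $\varphi$ vanishes at the generic point, and so $\varphi=0$.
By Lemma \ref{duality}, the pair $(Z,B_Z)$ is unobstructed.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
We now combine the results above.

\begin{proof}[Proof of Theorem \ref{structure}]
Assertion (1) is Lemma \ref{lift} (1).
Suppose that $(X,B)$ is obstructed, and let $\pi$ be the quotient by the obstruction foliation.
Then (2) follows from Proposition \ref{one step} and from Lemma \ref{lift} (1) applied to $(Z,B_Z)$.
Assertion (3) follows from Proposition \ref{foliation} (2) and (\ref{eq:can}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{delPezzo}]
By Theorem \ref{structure} (1), we may assume that $X$ is obstructed. Take $\pi\colon X\to Z$ as in Theorem \ref{structure} (2) with $B=0$. It is a universal homeomorphism, and $Z$ is unobstructed and log liftable.
By Theorem \ref{structure} (3), there is an effective divisor $\Gamma\sim2K_X+D$, and
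\[
-\pi^*K_Z\sim-(2p-1)K_X+(p-1)\Gamma.
\]
Applying $\pi_*$, we see that $-K_Z$ is big.

Let $\pi_1\colon X\to Z_1$ be the quotient by a $p$-closed foliation $\sF_1\cong\sO_X(D_1)$ different from $\sF$.
Then $\sF_1\to T_X/\sF$ is non-zero, so $\deg D_1\leq\deg N\leq\deg K_X$ by Proposition \ref{foliation} (1). By (\ref{eq:can}),
\[
\deg\pi_1^*K_{Z_1}=\deg K_X-(p-1)\deg D_1\geq-(p-2)\deg K_X\geq0.
\]
Thus $-K_{Z_1}$ is not big, which proves the uniqueness.

Finally, a log del Pezzo surface is $\Q$-factorial. If it has Picard rank one, then $Z$ is $\Q$-factorial of Picard rank one by Remark \ref{norm}. Hence $-K_Z$ is ample, and $pK_Z^2=(\pi^*K_Z)^2\geq(2p-1)^2K_X^2$.
\end{proof}

\section{Proof of Theorem \ref{vanishing}}\label{sec:vanishing}
In this section, we prove Theorem \ref{vanishing} and give an application to threefold singularities.
We regard $\sO_X(-\lceil A\rceil)$ as the sheaf of rational functions $u$ with $\dv(u)\geq A$. The Frobenius map in Theorem \ref{vanishing} is induced by $u\mapsto u^p$.

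\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemma \ref{lift} (2), we may assume that $(X,B)$ is obstructed.
Let $\pi\colon X\to Z$ be as in Theorem \ref{structure}, and set $A_Z=\pi_*A$.
By Remark \ref{norm}, $A_Z$ is a nef and big $\Q$-Cartier $\Q$-divisor with $\pi^*A_Z=pA$. Its fractional part is supported in $B_Z$.

If $\dv_X(u)\geq A$ on an open subset, then $u^p\in K'$ and $\dv_Z(u^p)\geq A_Z$ there.
If $v\in K'$ satisfies $\dv_Z(v)\geq A_Z$, then $\dv_X(v)\geq pA$.
Hence $u\mapsto u^p$ factors, as a map of abelian sheaves on the common topological space of $X$ and $Z$, as
\[
\sO_X(-\lceil A\rceil)\to\sO_Z(-\lceil A_Z\rceil)\to\sO_X(-\lceil pA\rceil).
\]
We have $H^1(Z,\sO_Z(-\lceil A_Z\rceil))=0$ by Theorem \ref{structure} (2) and Lemma \ref{lift} (2). This proves the first assertion.

Next, we prove the inequality.
Fix an affine open cover of $X$, and let $(u_{ij})$ be a \v{C}ech cocycle of $\sO_X(-\lceil A\rceil)$.
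By the first assertion, $u_{ij}^p=c_i-c_j$ for some sections $c_i$ of $\sO_X(-\lceil pA\rceil)$. They are unique because $H^0(X,\sO_X(-\lceil pA\rceil))=0$.
The rational one-form $\eta=dc_i$ is independent of $i$, and it depends only on the class of $(u_{ij})$.
If $\eta=0$, then $c_i=v_i^p$ for sections $v_i$ of $\sO_X(-\lceil A\rceil)$, and $u_{ij}=v_i-v_j$.
Outside $B$, the coefficients of $\lceil pA\rceil$ are divisible by $p$. Thus $(u_{ij})\mapsto\eta$ is an injective $p$-linear map
\[
H^1(X,\sO_X(-\lceil A\rceil))\hookrightarrow\Hom(\sO_X(\lceil pA\rceil),\Omega_X^{[1]}(\log B)).
\]
Over a big open subset, the obstruction foliation gives an exact sequence
\[
0\to\sO_X(K_X+B+D)\to\Omega^{[1]}_X(\log B)\to\sO_X(-D)\to0.
\]
Since $\lceil pA\rceil\cdot H>0>-D\cdot H$, the $\Hom$ group above is $H^0(X,\sO_X(K_X+B+D-\lceil pA\rceil))$.
As $k$ is perfect, the inequality follows.
\end{proof}

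We turn to cones. Let $A=\sum_i(a_i/b_i)C_i$ be an ample $\Q$-Cartier $\Q$-divisor on $X$, where the $C_i$ are distinct curves, $b_i>0$, and $\gcd(a_i,b_i)=1$. We set
\[
\Delta_A=\sum_i\Bigl(1-\frac1{b_i}\Bigr)C_i,\qquad R(X,A)=\bigoplus_{m\geq0}H^0(X,\sO_X(\lfloor mA\rfloor))\,t^m.
\]
The ring $R=R(X,A)$ is a normal domain of dimension three with fraction field $K(t)$. Its local cohomology at the irrelevant ideal $\m$ satisfies
\[
H^2_{\m}(R)\cong\bigoplus_{m\in\ZZ}H^1(X,\sO_X(\lfloor mA\rfloor)),
\]
and $R$ is Cohen--Macaulay if and only if this module vanishes (see \cite{Wat}).

\begin{cor}\label{cones}
Let $X$ be a normal $\Q$-factorial projective surface of Picard rank one, and $A$ an ample $\Q$-divisor such that $-(K_X+\Delta_A)$ is ample.
Suppose that $R=R(X,A)$ is not Cohen--Macaulay.
Then there is a normal Cohen--Macaulay ring $S$ such that
\[
R\subset S\subset R^{1/p}\quad\text{and}\quad[\Frac S:\Frac R]=p.
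\]
In particular, Frobenius acts on $H^2_{\m}(R)$ as zero.
\end{cor}
\begin{proof}
Set $B=\Supp\Delta_A$. Since $B\leq2\Delta_A$, the pair $(X,B)$ satisfies (\ref{neg}).

We first make a general observation. Let $(V,B_V)$ be an unobstructed pair which satisfies (\ref{neg}), and $P$ an ample $\Q$-Cartier $\Q$-divisor such that $\Supp\Delta_P\subset B_V$ and $-(K_V+\Delta_P)$ is $\Q$-Cartier and ample. Then $R(V,P)$ is Cohen--Macaulay.
Indeed, $H^1(V,\sO_V(\lfloor mP\rfloor))=0$ for $m<0$ by Lemma \ref{lift} (2).
For $m\geq0$, we have $\lfloor mP\rfloor=\lceil mP-\Delta_P\rceil$. By Serre duality for Cohen--Macaulay sheaves \cite[Theorem 5.71]{KM}, the group $H^1(V,\sO_V(\lfloor mP\rfloor))$ is dual to
\[
H^1(V,\sO_V(-\lceil mP-K_V-\Delta_P\rceil)),
\]
which also vanishes by Lemma \ref{lift} (2).

Since $R$ is not Cohen--Macaulay, this shows that $(X,B)$ is obstructed.
Take $\pi\colon X\to Z$ as in Theorem \ref{structure}, and set $A_Z=\pi_*A$.
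The denominator of the coefficient of $\pi(C_i)$ in $A_Z$ divides $b_i$. Hence $\Supp\Delta_{A_Z}\subset B_Z$ and $\pi^*(B_Z-\Delta_{A_Z})\geq B-\Delta_A$. By (\ref{eq:can}),
\[
\pi^*(K_Z+\Delta_{A_Z})\cdot H\leq(K_X+\Delta_A-(p-1)D)\cdot H<0.
\]
Since $Z$ is $\Q$-factorial of Picard rank one, $-(K_Z+\Delta_{A_Z})$ is ample.
By the observation above, the normal ring
\[
R'=\bigoplus_{m\geq0}H^0(Z,\sO_Z(\lfloor mA_Z\rfloor))\,t^{pm}
\]
is Cohen--Macaulay.
As in the proof of Theorem \ref{vanishing}, we have $R^p\subset R'\subset R$. Moreover, $\Frac R'=K'(t^p)$ has degree $p$ over $K^p(t^p)$.
Thus $S=(R')^{1/p}$ has the required properties.
The map $H^2_{\m}(R)\to H^2_{\m}(R^{1/p})$ factors through $H^2_{\m}(S)=0$, which gives the last assertion.
\end{proof}

\section{Obstructed del Pezzo surfaces in characteristic two}\label{sec:two}
In this section, we prove Theorem \ref{char two} and compare our results with the equations in \cite{KN2}.

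\begin{lem}\label{double}
Suppose that $p=2$, and let $\pi\colon X\to Z$ be an $\alpha_L$-cover.
Then $\pi$ is the quotient by the foliation $T_{X/Z}\cong\sO_X(\pi^*L)$, and $K_X\sim\pi^*(K_Z+L)$.
Moreover, for every Weil divisor $G$ on $Z$, there is an exact sequence
\begin{equation}\label{eq:double}
0\to\sO_Z(G)\to\pi_*\sO_X(\pi^*G)\to\sO_Z(G-L),
\end{equation}
whose last map is surjective over the smooth locus of $Z$.
\end{lem}
\begin{proof}
Since $X$ is Cohen--Macaulay, $\pi$ is flat over the smooth locus $Z^{\circ}$ of $Z$. There we have an exact sequence of locally free sheaves
\[
0\to\sO_Z\to\pi_*\sO_X\to\sO_Z(-L)\to0.
\]
Twisting it by $\sO_Z(G)$ and pushing forward to $Z$ gives (\ref{eq:double}).

Locally on $Z^{\circ}$, we can write $\pi_*\sO_X=\sO_Z[w_i]/(w_i^2-f_i)$, where $w_i$ lifts a generator of $\sO_Z(-L)$.
The sheaf $\Omega_{X/Z}$ is freely generated by $dw_i$, so it is isomorphic to $\pi^*\sO_Z(-L)$ over $Z^{\circ}$.
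Its dual $T_{X/Z}$ is the sheaf of derivations which annihilate $\sO_Z$. This is the $p$-closed foliation with quotient $Z$.
The formula for $K_X$ is (\ref{eq:can}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{char two}]
Suppose first that $X$ is an obstructed del Pezzo surface. The quotient $\pi\colon X\to Z$ by the obstruction foliation is an $\alpha_L$-cover for some $L$.
By Lemma \ref{double}, we have $D\sim\pi^*L$ and $K_X\sim\pi^*(K_Z+L)$. Hence $-2(K_Z+L)\sim\pi_*(-K_X)$ is $\Q$-Cartier and ample.
Apply (\ref{eq:double}) to $G=2K_Z+3L$. The divisor $G-L=2(K_Z+L)$ has no non-zero section, so
\begin{equation}\label{eq:h2}
H^0(Z,\sO_Z(2K_Z+3L))\cong H^0(X,\sO_X(2K_X+D))\cong H^2(X,T_X)^{*}
\end{equation}
by Theorem \ref{structure} (3). In particular, $|2K_Z+3L|\neq\emptyset$.

Conversely, let $\pi\colon X\to Z$ be an $\alpha_L$-cover such that $-(K_Z+L)$ is $\Q$-Cartier and ample and $|2K_Z+3L|\neq\emptyset$.
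By Lemma \ref{double}, $X$ is a del Pezzo surface, and a member of $|2K_Z+3L|$ gives a non-zero homomorphism
\[
\sO_X(-2K_X)\to\sO_X(\pi^*L)\cong T_{X/Z}\subset T_X.
\]
Thus $X$ is obstructed by Lemma \ref{duality}, and $T_{X/Z}$ is its obstruction foliation.
Assertion (1) now follows from Theorem \ref{structure}, and (2) follows from (\ref{eq:h2}).

It remains to prove (3). Both $X$ and $Z$ are $\Q$-factorial of Picard rank one, so $D-K_X$ and $L-K_Z$ are ample.
By Serre duality and Theorem \ref{vanishing} with $A=D-K_X$, we have
\[
h^1(X,\sO_X(D))=h^1(X,\sO_X(K_X-D))\leq h^0(X,\sO_X(3K_X-D))=0.
\]
Serre duality and Lemma \ref{lift} (2) also give $H^1(Z,\sO_Z(L))=H^2(Z,\sO_Z(L))=0$.
The sequence (\ref{eq:double}) with $G=L$ yields an exact sequence
\[
0\to\sO_Z(L)\to\pi_*\sO_X(\pi^*L)\to\sJ\to0,
\]
where $\sJ\subset\sO_Z$ is an ideal of finite colength.
The vanishings above show that $H^1(Z,\sJ)=0$. Hence $k=H^0(Z,\sO_Z)$ surjects onto $H^0(Z,\sO_Z/\sJ)$, and $\sO_Z/\sJ$ has length at most one.

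A local section of $\pi_*\sO_X(\pi^*L)$ which maps to $1\in\sO_Z$ is the same as a local right inverse of $\pi_*\sO_X\to\sO_Z(-L)$.
Such a right inverse splits $\sO_Z\to\pi_*\sO_X$. Conversely, where $\sO_Z\to\pi_*\sO_X$ splits, its cokernel is reflexive and hence equal to $\sO_Z(-L)$, so a right inverse exists.
Therefore $\sO_Z\to\pi_*\sO_X$ splits locally exactly outside the support of $\sO_Z/\sJ$, which is at most one point.

Suppose that $\sJ=\sO_Z$. Since $H^1(Z,\sO_Z(L))=0$, there is a section $w\in H^0(X,\sO_X(\pi^*L))$ which maps to $1$.
Then $\pi_*\sO_X=\sO_Z\oplus\sO_Z(-L)w$, and $f=w^2$ is a section of $\sO_Z(2L)$ because $K^2\subset K'$. Thus $X$ is the double cover $w^2=f$.
Finally, the Frobenius map $\sO_Z\to F_*\sO_Z$ factors through $\pi_*\sO_X$. If $Z$ has $F$-pure singularities, then it splits locally, and hence so does $\sO_Z\to\pi_*\sO_X$.
\end{proof}

\begin{eg}\label{eg:two}
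Let $p=2$ and $m\geq1$. Take $Z=\PP_k(1,1,m)$ and $\sO_Z(L)=\sO_Z(m+1)$.
Then $\sO_Z(K_Z+L)=\sO_Z(-1)$ and $\sO_Z(2K_Z+3L)=\sO_Z(m-1)$.
By Theorem \ref{char two}, every normal hypersurface
\[
X=\{w^2=f_{2m+2}(x,y,z)\}\subset\PP_k(1,1,m,m+1)
\]
is a del Pezzo surface with $h^2(X,T_X)=m$.
Such hypersurfaces exist for every $m$: one can take $f_{2m+2}=xyz^2+z\,g_{m+2}(x,y)$ with $g_{m+2}$ square-free.
By the equations computed in \cite{KN2}, the case $m=1$ contains $X(7A_1)=\{w^2=xyz(x+y+z)\}$, and the case $m=2$ contains all surfaces of type $8A_1$ and $4A_1+D_4$.
\end{eg}

\begin{eg}\label{eg:three}
Let $p=3$. By \cite{KN2}, the surface $X=X(4A_2)$ is
\[
\{w^2+z^3=x^2y^2(x+y)^2\}\subset\PP_k(1,1,2,3).
\]
The derivation $\partial_z$ has degree $-2$, so it defines a non-zero homomorphism $\sO_X(-2K_X)\to T_X$.
Hence $X$ is obstructed, and the morphism $\pi$ of Theorem \ref{structure} is the projection $[x:y:z:w]\mapsto[x:y:w]$ onto $\PP_k(1,1,3)$.
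Here $K_X^2=1$ and $K_Z^2=25/3$. For $X(7A_1)$ in characteristic two, we have $K_X^2=2$ and $K_Z^2=9$.
Thus the inequality in Corollary \ref{delPezzo} is sharp in both characteristics.
\end{eg}

\end{document}
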